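# A short proof of symmetry and symmetry breaking for the planar Caffarelli–Kohn–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Dolbeault, Esteban and Tarantello on extremals of the Caffarelli–Kohn–Nirenberg inequalities in $\mathbb R^2$. The symmetry statement follows from the classical argument for radial functions by adding, on each circle, one Cauchy–Schwarz inequality and one Wirtinger inequality. A further one-variable lemma gives the optimal symmetry range, first obtained by Dolbeault, Esteban and Loss.

## 1. Introduction

Let $a\neq0$, $a<b<a+1$ and $p=2/(b-a)$. The Caffarelli–Kohn–Nirenberg inequality [CKN] in the plane is

$$
\Big(\int_{\mathbb R^2}\frac{|u|^p}{|x|^{bp}}\,dx\Big)^{2/p}\le C_{a,b}\int_{\mathbb R^2}\frac{|\nabla u|^2}{|x|^{2a}}\,dx,\qquad u\in\mathcal D_{a,b}. \tag{1}
$$

Here $u$ is real-valued and $C_{a,b}$ is the best constant. The space $\mathcal D_{a,b}$ is the completion, for the two norms in (1), of $C_c^\infty(\mathbb R^2)$ if $a<0$ and of $C_c^\infty(\mathbb R^2\setminus\{0\})$ if $a>0$. An *extremal* is a nonzero function giving equality in (1). Put

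$$
u^{\rm rad}_{a,b}(x)=\Big(1+|x|^{-\frac{2a(1+a-b)}{b-a}}\Big)^{-\frac{b-a}{1+a-b}},\qquad h(a)=a+\frac{|a|}{\sqrt{1+a^2}} .
$$

**Theorem A** (Dolbeault–Esteban–Tarantello [DET]). *Let $a\ne0$ and $a<b<a+1$.*

*(i) If $b<h(a)$, then (1) admits only nonradial extremals.*

*(ii) For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $|a|<\delta$, and that $b/a>2+\varepsilon$ if $a>0$, or $b/a<-\varepsilon$ if $a<0$. Then the extremals of (1) are exactly the functions $c\,u^{\rm rad}_{a,b}(\lambda x)$ with $c\ne0$, $\lambda>0$.*

The best known result completes the picture.

**Theorem B** (Dolbeault–Esteban–Loss [DEL2], planar case). *The conclusion of (ii) holds whenever $a\neq0$ and $h(a)\le b<a+1$.*

### Previous proofs

Part (i) is a test-function computation going back to Catrina–Wang [CW] and Felli–Schneider [FS]. The difficulty lies in proving symmetry, for which there are three main approaches.

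* **Blow-up.** The proof in [DET] uses monotonicity of extremals, a Pohozaev identity, two blow-up limits, the Chen–Li and Chou–Wan classification theorems for Liouville's equation, and a spectral estimate. It gives no explicit $\delta$.
* **Carré du champ.** The proof in [DEL2] tests the Euler–Lagrange PDE in the direction of a fast diffusion flow. It needs Bochner-type identities, and asymptotic estimates to justify the integrations by parts. It proves more than we do, since it covers all dimensions and all positive finite-energy solutions.
* **Rearrangement.** One combines a weighted isoperimetric inequality, the coarea formula and a weighted Pólya–Szegő principle, and then solves the radial problem [BBMP, ABCMP]. The shortest route to (ii) that I know from earlier work is of this type. It uses the Chiba–Horiuchi inequality [ABCMP, Theorem 1.1(ii)], which is deduced from the classical isoperimetric and Hardy–Littlewood inequalities. The much harder optimal isoperimetric range is due to McGillivray [M] in the plane and to Fan–Li–Zhang [FLZ] in higher dimensions.

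The spectral method of [DEL1] also treats the radial and angular variables separately, as we shall. It requires $p<6$, so it does not give (ii).

### What is new

The new contribution is the proof of symmetry. We follow a single quantity, the $L^{p/2+1}$ norm on circles centred at the origin. This reduces (1), with its equality cases, to an inequality for functions on the circle (Lemma 2). Wirtinger's inequality gives the latter in a few lines (Lemma 1).

The proof of Theorem A is in Sections 2–4, and it gives the explicit value $\delta=\varepsilon/(1+\varepsilon)$. The symmetry argument applies directly to an arbitrary function. It uses no PDE, compactness, rearrangement or isoperimetry, and it does not assume the solution of the radial problem.

Section 5 is not needed for Theorem A. There we find the best constant in the circle inequality, and Theorem B follows from the same reduction.

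## 2. The problem on the cylinder

Set
$$k=\frac p2=\frac1{b-a}>1 .$$
On $S^1=\mathbb R/2\pi\mathbb Z$ write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,d\theta$ and $\|f\|_q=\langle|f|^q\rangle^{1/q}$.

As in [CW], substitute $u(x)=|x|^a\,w(t,\theta)$, where $x=e^{t+i\theta}$. The two integrals in (1) become $2\pi M(w)$ and $2\pi E(w)$, where

$$
M(w)=\int_{\mathbb R}\langle |w|^{2k}\rangle\,dt,\qquad E(w)=\int_{\mathbb R}\langle w_t^2+w_\theta^2+a^2w^2\rangle\,dt .
$$

(The cross term $2aww_t$ integrates to zero.) The space $\mathcal D_{a,b}$ becomes $H^1(\mathcal C)$, where $\mathcal C=\mathbb R\times S^1$. Recall that $H^1(\mathcal C)\subset L^q(\mathcal C)$ for $2\le q<\infty$.

Extremals are thus the minimizers of $E/M^{1/k}$. Radial functions become functions of $t$ alone, dilations become translations in $t$ up to a constant factor, and $u^{\rm rad}_{a,b}$ becomes a multiple of

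$$
W(t)=\big[\cosh\big((k-1)at\big)\big]^{-1/(k-1)} .
$$

Differentiation gives

$$
W'^2=a^2(W^2-W^{2k}),\qquad -W''+a^2W=ka^2W^{2k-1}. \tag{2}
$$

Let $M_*=M(W)$. The second equation gives $E(W)=ka^2M_*$, so the quotient at $W$ is

$$
S:=E(W)/M_*^{1/k}=ka^2M_*^{1-1/k}.
$$

The first equation gives $E(W)-a^2M_*=2|a|\int_{\mathbb R}|W'|\sqrt{W^2-W^{2k}}\,dt$. Since $W$ increases from $0$ to $1$ and then decreases to $0$, this says

$$
(k-1)a^2M_*=4|a|\int_0^1\sqrt{s^2-s^{2k}}\,ds. \tag{3}
$$

## 3. Two lemmas

The circle inequality we need is

$$
\langle|f|^{2k}\rangle\le\|f\|_{k+1}^{2k-2}\,\langle f^2+\beta f'^2\rangle. \tag{4}
$$

For constant $f$ it is an equality, whatever the value of $\beta$.

**Lemma 1.** *Inequality (4) holds for all $f\in H^1(S^1)$ with $\beta=(k+1)^2$.*

*Proof.* Replacing $f$ by $|f|$, approximating and rescaling, we may assume that $f$ is smooth and positive with $\|f\|_{k+1}=1$. Introduce a new variable $\tau$ by $d\tau=f^{k-1}d\theta$. One turn of the circle has $\tau$-length $T=2\pi\langle f^{k-1}\rangle\le2\pi$, by Hölder's inequality.

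The function
$$z=f^{(k+1)/2}e^{i\theta/2}$$
satisfies $z(\tau+T)=-z(\tau)$. Its Fourier frequencies in $\tau$ are therefore odd multiples of $\pi/T\ge\frac12$, and Parseval's identity gives Wirtinger's inequality in the form

$$
\int_0^T|z|^2\,d\tau\le4\int_0^T\Big|\frac{dz}{d\tau}\Big|^2d\tau .
$$

The left side is $\int_0^{2\pi}f^{2k}\,d\theta$. Since $4|dz/d\theta|^2=f^{k-1}\big(f^2+(k+1)^2f'^2\big)$, the right side is $\int_0^{2\pi}\big(f^2+(k+1)^2f'^2\big)\,d\theta$. ∎

**Lemma 2.** *Let $0\neq w\in H^1(\mathcal C)$. Suppose that almost every slice $f=w(t,\cdot)$ satisfies (4) with $\beta=a^{-2}$, and does so strictly unless it is constant. Then*

$$
E(w)\ge S\,M(w)^{1/k}, \tag{5}
$$

*with equality if and only if $w=c\,W(t-t_0)$ for some $c\neq0$ and $t_0\in\mathbb R$. In particular, (5) holds for every $w$ independent of $\theta$.*

*Proof.* Let $\rho(t)=\|w(t,\cdot)\|_{k+1}$. Since $w\in L^{k+1}\cap L^{2k}$ and $w_t\in L^2$, the function $\rho^{k+1}=\langle|w|^{k+1}\rangle$ belongs to $W^{1,1}(\mathbb R)$. So $\rho$ is continuous, tends to $0$ at $\pm\infty$, and is locally absolutely continuous where it is positive. Translating $w$ and multiplying it by a constant, we may assume $\max\rho=\rho(0)=1$.

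For almost every $t$ with $\rho(t)>0$, define $J(t)\in(0,\infty)$ by
$$\langle|w|^{2k}\rangle=J\rho^{2k}.$$
Apply Cauchy–Schwarz to $\rho^k|\rho'|\le\langle|w|^k|w_t|\rangle$, and apply the hypothesis (4). These give, respectively,

$$
\langle w_t^2\rangle\ge\frac{\rho'^2}{J},\qquad \langle w_\theta^2+a^2w^2\rangle\ge a^2J\rho^2 .
$$

The factor $J$ now cancels in the arithmetic–geometric mean inequality:

$$
\big\langle w_t^2+w_\theta^2+a^2w^2-a^2|w|^{2k}\big\rangle\ \ge\ \frac{\rho'^2}{J}+a^2J(\rho^2-\rho^{2k})\ \ge\ 2|a|\,|\rho'|\sqrt{\rho^2-\rho^{2k}} . \tag{6}
$$

Where $\rho=0$, the left side of (6) is nonnegative. On each side of $t=0$, the function $\rho$ runs through all values in $(0,1]$. Integrating (6) and using (3), we get $E(w)-a^2M(w)\ge(k-1)a^2M_*$. Hence, by the weighted arithmetic–geometric mean inequality,

$$
E(w)\ \ge\ a^2\big(M(w)+(k-1)M_*\big)\ \ge\ ka^2M_*^{1-1/k}M(w)^{1/k}. \tag{7}
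$$

This is (5).

Suppose that equality holds. Then $M(w)=M_*$ by (7). Also (4) is an equality on almost every slice, so $w$ depends only on $t$. Changing sign if necessary, we have $\max w=w(0)=1$.

By what we have just proved, $w$ minimizes $E-SM^{1/k}$ on $H^1(\mathbb R)$. Since $SM_*^{1/k-1}=ka^2$, it solves

$$
-w''+a^2w=ka^2|w|^{2k-2}w,\qquad w(0)=1,\quad w'(0)=0 .
$$

By (2) and uniqueness for this initial value problem, $w=W$. Conversely, every $c\,W(t-t_0)$ gives equality, by the definition of $S$. ∎

## 4. Proof of Theorem A

**Part (ii).** For either sign of $a$, the hypothesis on $b/a$ says that $b-a>(1+\varepsilon)|a|$, that is, $k|a|<1/(1+\varepsilon)$. Take $\delta=\varepsilon/(1+\varepsilon)$. Then $|a|<\delta$ implies $(k+1)|a|<1$, so $(k+1)^2<a^{-2}$.

By Lemma 1, every nonzero $w\in H^1(\mathcal C)$ satisfies the hypothesis of Lemma 2. So the minimum of $E/M^{1/k}$ is $S$, and it is attained exactly at the functions $c\,W(t-t_0)$. These correspond to the nonzero multiples of the dilates of $u^{\rm rad}_{a,b}$.

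**Part (i).** The condition $b<h(a)$ says that $k^2a^2>1+a^2$. By Lemma 2, all functions of $t$ alone satisfy (5). It is therefore enough to find one function violating (5).

We use the usual test function ([FS], [DEL2, Section 2]). Let $\varphi=W^k$ and $w_\eta=W+\eta\,\varphi\cos\theta$. Since $0<\varphi\le W$, we have, as $\eta\to0$,

$$
\begin{aligned}
E(w_\eta)&=E(W)+\frac{\eta^2}2\int_{\mathbb R}\big(\varphi'^2+(1+a^2)\varphi^2\big)\,dt,\\
M(w_\eta)&=M_*+\frac{\eta^2}2\,k(2k-1)\int_{\mathbb R}W^{2k-2}\varphi^2\,dt+O(\eta^3).
\end{aligned}
$$

The derivative of $m\mapsto Sm^{1/k}$ at $M_*$ is $a^2$, and (2) gives
$$-\varphi''-k(2k-1)a^2W^{2k-2}\varphi=-k^2a^2\varphi .$$
Multiplying this equation by $\varphi$ and integrating, we conclude that

$$
E(w_\eta)-S\,M(w_\eta)^{1/k}=\frac{\eta^2}2\,(1+a^2-k^2a^2)\int_{\mathbb R}\varphi^2\,dt+O(\eta^3).
$$

This is negative for small $\eta\ne0$, so no radial function is an extremal. ∎

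That extremals exist in case (i) is a background fact, which [DET] quotes from [CW]. The Appendix recalls the standard proof.

## 5. The optimal range

The condition $b\ge h(a)$ says that $k^2-1\le a^{-2}$. So Theorem B follows at once from Lemma 2 and the following improvement of Lemma 1.

**Lemma 3.** *Inequality (4) holds for all $f\in H^1(S^1)$ with $\beta=k^2-1$. Equality holds only for constants.*

*Proof.* We minimize
$$F(f)=\big\langle(k^2-1)f'^2+f^2-|f|^{2k}\big\rangle\quad\text{subject to}\quad\|f\|_{k+1}=1 .$$
Under this constraint $|f|=1$ at some point. Integrating the derivative of $|f|^{(k+3)/2}$ from that point and using Cauchy–Schwarz gives $\|f\|_\infty^{(k+3)/2}\le1+C\|f'\|_2$. Hence

$$
\langle|f|^{2k}\rangle\le\|f\|_\infty^{k-1}\le\big(1+C\|f'\|_2\big)^{2(k-1)/(k+3)} .
$$

The last exponent is less than $2$, so minimizing sequences are bounded in $H^1(S^1)$. This space embeds compactly in $C(S^1)$, so a minimizer exists. Since $F(|f|)=F(f)$ and $F(1)=0$, it remains to show that every nonnegative minimizer $f$ is constant.

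Such an $f$ is a $C^2$ solution of
$$(k^2-1)f''=f-kf^{2k-1}+\mu f^k$$
for some Lagrange multiplier $\mu$. At a zero of $f$ we would also have $f'=0$, and uniqueness for the initial value problem would force $f\equiv0$. So $f$ is positive and smooth.

Put $g=f^{k-1}$ and $y=f'/f$, so that $g'=(k-1)gy$. Dividing the equation by $f^k$ gives

$$
(k^2-1)\,\frac{y'+y^2}{g}=\frac1g-kg+\mu . \tag{8}
$$

Let $A=\langle y'^2/g\rangle$ and $B=\langle y^4/g\rangle$. Integration by parts gives

$$
\Big\langle\frac{y^2y'}g\Big\rangle=\frac{k-1}3\,B,\qquad \Big\langle\frac{y'}g\Big\rangle=(k-1)\Big\langle\frac{y^2}g\Big\rangle,\qquad \langle gy'\rangle=-(k-1)\langle gy^2\rangle .
$$

Multiply (8) by $y'$, average, and divide by $k-1$:

$$
(k+1)A+\frac{k^2-1}3\,B=\Big\langle\frac{y^2}g\Big\rangle+k\,\langle gy^2\rangle . \tag{9}
$$

We show that both averages on the right are at most $A$. We use Wirtinger's inequality: $\int v^2\le\int v'^2$ over one period, whenever $v$ has mean zero and period at most $2\pi$.

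First, $yg^{-1/2}$ is a multiple of $(g^{-1/2})'$, so it has mean zero. Therefore

$$
\Big\langle\frac{y^2}g\Big\rangle\le\Big\langle\frac1g\Big(y'-\frac{k-1}2\,y^2\Big)^2\Big\rangle=A-\frac{(k-1)^2}{3}B+\frac{(k-1)^2}{4}B\le A .
$$

Second, use the variable $d\tau=g\,d\theta$ of Lemma 1, whose period is at most $2\pi$. Since $y\,d\tau=dg/(k-1)$, the function $y$ has mean zero in $\tau$. So $\int y^2\,d\tau\le\int(dy/d\tau)^2\,d\tau$, which reads $\langle gy^2\rangle\le A$.

Now (9) gives $B\le0$. Hence $y\equiv0$ and $f$ is constant. ∎

The constant $k^2-1$ is the best possible. With a smaller one, Lemma 2 would contradict Theorem A(i).

## 6. Sources of the ideas

For functions of $t$ alone, $J=1$ and (6)–(7) is the classical one-dimensional argument going back to Sz.-Nagy [N]. The pair of exponents $2k$ and $k+1$ is familiar from Del Pino–Dolbeault [DD], and a similar Cauchy–Schwarz step, taken over the whole space, occurs in the transport proof of [CNV].

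After a change of variables, the estimate in the proof of Lemma 1 is the Sobolev inequality with exponent $-2$ on the circle [EHL]. See [DELL] for its connection with half-integer magnetic flux. The integral identity in Lemma 3 follows the tradition of the rigidity method of [BV].

I have not found Lemma 2 or Lemma 3 in the literature. Related interpolation inequalities on spheres appear in [BD] and [WZ, Section 3].

## Appendix. Two standard facts

**Existence of extremals.** This only serves to show that Theorem A(i) is not vacuous. Let $\sigma=\inf E/M^{1/k}>0$, and take $w_n$ with $M(w_n)=1$ and $E(w_n)\to\sigma$. Summing the Sobolev inequality over the sets $Q_j=[j,j+1]\times S^1$ gives
$$1\le C\,E(w_n)\sup_j\|w_n\|_{L^p(Q_j)}^{p-2}.$$
By Rellich's theorem, after translations in $t$ a subsequence converges weakly and almost everywhere to some $w\ne0$. Let $m=M(w)\in(0,1]$. The Brezis–Lieb lemma [BL] states that $\|w_n\|_{L^p}^p-\|w_n-w\|_{L^p}^p\to\|w\|_{L^p}^p$ for a bounded sequence in $L^p$ converging almost everywhere. Hence
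$$\sigma=E(w)+\lim E(w_n-w)\ge\sigma\big(m^{1/k}+(1-m)^{1/k}\big).$$
This forces $m=1$ and $E(w)=\sigma$.

**The function space.** In [DET], $\mathcal D_{a,b}$ is also described as the set of functions for which both integrals in (1) are finite. On the cylinder this means that $w\in L^p$, $w_\theta\in L^2$ and $v:=w_t+aw\in L^2$. This space is again $H^1(\mathcal C)$. Indeed, for almost every $\theta$, the function $w(\cdot,\theta)$ differs from $(\partial_t+a)^{-1}v(\cdot,\theta)\in H^1(\mathbb R)$ by a multiple of $e^{-at}$. That multiple lies in $L^p(\mathbb R)$, so it vanishes. Thus $\|w\|_{L^2}\le\|v\|_{L^2}/|a|$.
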